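\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\goth}[1]{\mathfrak{#1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\title[Root kernels and minimal sets]{Root kernels and minimal sets of diagonal actions}
\author{Claude}
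\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An and Weiss proved that a compact minimal set $Y$ for a maximal $\R$-diagonalizable group $A$ acting on $G/\Gamma$ is a torus orbit, provided the kernel of every root acts on $Y$ in a suitably minimal way. For root systems of type A we determine exactly which roots violate their condition: they are the roots of a reductive group having a closed orbit that contains $Y$. Consequently, on $\SL_n(\R)/\SL_n(\Z)$ with $n$ prime, the condition for a single root forces $Y$ to be a compact orbit. The description fails for every split simple group of another type. For every even $n$ we also construct a lattice in $\SL_n(\R)$ and a compact minimal set which violates the condition for all roots, and is not covered by countably many orbits of proper closed subgroups.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{minimal set} for a group action is a nonempty closed invariant set in which every orbit is dense. Throughout, $G$ is a connected reductive real algebraic group, that is, the identity component of the group of real points of a reductive $\R$-group. We fix a lattice $\Gamma\subset G$ and a maximal connected $\R$-diagonalizable subgroup $A\subset G$, and study compact $A$-minimal sets $Y\subset G/\Gamma$. The roots are viewed as a set $\Phi$ of linear functionals on $\goth a=\Lie(A)$, and $A_\alpha=\exp(\ker\alpha)$ for $\alpha\in\Phi$.

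The basic case is the space of unimodular lattices, where $A$ consists of positive diagonal matrices and the roots are $\alpha_{ij}(\ba)=\ba_{ii}-\ba_{jj}$. The following conjecture of Margulis \cite{Ma} goes back to Cassels and Swinnerton-Dyer \cite{CaSD}.

\begin{conj}\label{conj}
For $n\ge3$, every bounded $A$-orbit in $\SL_n(\R)/\SL_n(\Z)$ is compact.
\end{conj}

By a theorem of Einsiedler, Katok and Lindenstrauss \cite{EKL}, the bounded orbits form a set of Hausdorff dimension zero transversally to $A$. An and Weiss \cite{AW} showed that the conjecture holds if and only if every compact minimal set is an orbit. They also proved that a given compact minimal set $Y$ is an orbit if \emph{every} root $\alpha$ satisfies
\begin{equation}\label{eq:H}
AY_\alpha=Y\quad\text{for some $A_\alpha$-minimal set }Y_\alpha\subset Y .
\end{equation}
When $n$ is prime, and in particular in the original case $n=3$, one root turns out to be enough.

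\begin{thm}\label{T:SLn}
Let $n\ge 3$ and let $Y\subset\SL_n(\R)/\SL_n(\Z)$ be a compact $A$-minimal set. There is a partition of $\{1,\dots,n\}$ into blocks of equal size such that, for $i\ne j$, the following are equivalent:
\begin{itemize}
\item[(a)] $i$ and $j$ lie in different blocks.
\item[(b)] Condition \eqref{eq:H} holds for $\alpha_{ij}$.
\item[(c)] $\exp(sE_{ij})Y\cap Y=\emptyset$ for all $s\neq0$, where $E_{ij}$ is the matrix unit.
\end{itemize}
If $p$ is the least prime factor of $n$ and \eqref{eq:H} holds for $n-p+1$ of the roots $\alpha_{12},\dots,\alpha_{1n}$, then $Y$ is a compact orbit. Thus for prime $n$, if \eqref{eq:H} holds for one root, then $Y$ is a compact orbit.
\end{thm}

For general $G$, put $Z=Z_G(A)^0$. Then $Z=A\times M$ with $M$ compact, and $Z=A$ if $G$ is $\R$-split. Call a root $\alpha$ \emph{tame} for $Y$ if $Y\subset ZY_\alpha$ for some $A_\alpha$-minimal set $Y_\alpha\subset Y$, and \emph{wild} otherwise. Tameness follows from \eqref{eq:H}, and is the same condition when $G$ is split. Let $\goth u_\alpha$ be the root space of $\alpha$, and let $U_{[\alpha]}$ be the unipotent group whose Lie algebra is the sum of the root spaces of the positive multiples of $\alpha$. Set
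\begin{align*}
\Sigma(Y)&=\{\alpha\in\Phi:\alpha\text{ is wild for }Y\},\\
S(Y)&=\{\alpha\in\Phi: uY\cap Y\neq\emptyset\text{ for some }u\in U_{[\alpha]}\sm\{e\}\}.
\end{align*}
The main theorem of \cite{AW} says that if \eqref{eq:H} holds for all roots, then $Y$ is an $AT$-orbit for a compact torus $T$ centralized by $A$. The next result contains this, supplies a converse for non-split groups, and applies to every $Y$.

\begin{thm}\label{T:general}
Let $Y\subset G/\Gamma$ be a compact $A$-minimal set.
\begin{itemize}
\item[(i)] $S(Y)\subset\Sigma(Y)\subset\Phi\cap\spn S(Y)$.
\item[(ii)] $Y$ lies in a closed finite volume orbit of a connected reductive group $L\supset A$ whose roots span the same subspace as $\Sigma(Y)$.
\item[(iii)] $\Sigma(Y)=\emptyset$ if and only if $Y$ is an $AT$-orbit for a compact torus $T$ centralized by $A$.
\end{itemize}
\end{thm}

Our main result is that in type A both inclusions in (i) are equalities. Hence if some roots are wild, so is every root in their linear span.

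\begin{thm}\label{T:typeA}
Suppose that every irreducible component of $\Phi$ is of type $\mathrm A$. Then for every compact $A$-minimal set $Y\subset G/\Gamma$,
$$S(Y)=\Sigma(Y)=\Phi\cap\spn\Sigma(Y),$$
and this set is the root system of the group $L$ of Theorem \ref{T:general}. If in addition $G$ is $\R$-split, then $L$ is the smallest closed subgroup of $G$ having an orbit which contains $Y$.
\end{thm}

Among split simple groups, type A is the whole range in which this holds.

\begin{thm}\label{T:sharp}
Let $G$ be simple, $\R$-split and not of type $\mathrm A$. Then there are a lattice $\Gamma$ and a compact $A$-minimal set $Y\subset G/\Gamma$ with $\Sigma(Y)\ne\Phi\cap\spn\Sigma(Y)$.
\end{thm}

One would like to dispense with the last remaining root, and show that in higher rank a compact minimal set always lies in a closed orbit of a proper subgroup. This is what happens in the examples of Rees (see \cite[\S5]{LW}), and it is what the general orbit closure conjecture of \cite{Ma} would predict. That conjecture was disproved for non-maximal diagonal groups by Maucourant \cite{Mau}, and for unbounded orbits of $A$ by Shapira \cite{Sh} and Tomanov \cite{To}. Recently Wang and Wei \cite{WW} found bounded $A$-orbits in $\Sp_{2m}(\R)/\Sp_{2m}(\Z)$ whose closures are not covered by countably many orbits of proper closed subgroups. These are statements about orbit closures. We show that the same behavior occurs for a minimal set, and in $\SL_n(\R)$.

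\begin{thm}\label{T:example}
Let $n\geq2$ be even, let $\OO\subset\R$ be the ring of integers of a real quadratic field, with Galois conjugation $x\mapsto\bar x$, and let $J$ be the $n\times n$ matrix with entries $\sgn(i-j)$. Then
$$\Gamma=\{\gamma\in\SL_n(\OO):\gamma^{\mathsf T}J\bar\gamma=J\}$$
is a lattice in $G=\SL_n(\R)$, and $G/\Gamma$ contains a compact $A$-minimal set $Y$ for which every root is wild. The set $Y$ is not contained in a countable union of orbits of proper closed subgroups of $G$.
\end{thm}

For $n\ge4$ these lattices come from unitary groups and are not commensurable with a conjugate of $\SL_n(\Z)$. We do not settle Conjecture \ref{conj}, and we have no analogue of Theorem \ref{T:example} for odd $n$.

Pairs of points of $Y$ differing by an element of a root group were used in \cite{LW} and \cite{AW}, where one such pair is produced. To produce them for many roots, we prove in Proposition \ref{P:key} that \emph{every} closed subset of $Y$ invariant under a suitable one-parameter group contains an asymptotic pair. We then apply this repeatedly to the set of points which already have partners in $Y$. The proposition is modelled on Schwartzman's theorem that a compact metric space with a positively expansive homeomorphism is finite (see \cite{RW}). The way it is used resembles the commutator argument of Einsiedler and Katok \cite{EK} for measures, but no entropy is needed.

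\section{Asymptotic pairs}

In this section and the next two, $Y\subset G/\Gamma$ is a compact $A$-minimal set, $S=S(Y)$ and $\Sigma=\Sigma(Y)$. We write $\Gamma_y$ for the stabilizer in $G$ of a point $y$. For compact $K\subset G/\Gamma$ let
$$R(K)=\{g\in G:gK\cap K\neq\emptyset\}.$$
This set is closed, and invariant under conjugation by any element preserving $K$. We use three results of \cite{AW}, numbered as in the arXiv version.

\begin{itemize}
\item[(F1)] \cite[Thm. 5]{AW} The group $\Stab_G(Y)$ contains no nontrivial connected unipotent subgroup.
\item[(F2)] \cite[Lem. 10]{AW} If $R\subset G$ is closed, invariant under conjugation by $A$, and $R\cap U_{[\alpha]}\subset\{e\}$ for all $\alpha\in\Phi$, then all elements of $R$ sufficiently close to $e$ centralize $A$.
\item[(F3)] \cite[Prop. 7]{AW} If $L\subset G$ is a connected reductive algebraic subgroup and $Ly$ is a closed orbit of infinite volume, then $L$ has a nontrivial connected central $\R$-diagonalizable subgroup whose orbit through $y$ is unbounded.
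\end{itemize}

\begin{lem}\label{L:oneparam}
If $\bv\in\goth g=\Lie(G)$ and $\exp(\R\bv)y\subset Y$, then $\bv\in\Lie(Z)$.
\end{lem}

\begin{proof}
Suppose not. Choose $\mathbf b\in\goth a$ so that, among the roots $\alpha$ for which $\bv$ has a nonzero component $\bv_\alpha\in\goth u_\alpha$, the maximum of $\alpha(\mathbf b)$ is positive and attained only once. For the maximizing root, $e^{-s\alpha(\mathbf b)}\Ad(\exp s\mathbf b)\bv\to\bv_\alpha$ as $s\to\infty$. Put $U=\exp(\R\bv_\alpha)$. Then $Uy'\subset Y$ for any limit point $y'$ of $\exp(s\mathbf b)y$. The points of $Y$ whose $U$-orbit lies in $Y$ form a closed $A$-invariant set, so $U$ stabilizes $Y$. This contradicts (F1).
\end{proof}

An element of $Z$ which fixes one point of $Y$ fixes its $A$-orbit, and hence all of $Y$. Let $\Delta\subset Z$ be the group of these elements. For $z=\exp(\ba)m\in A\times M$ put $\log z=\ba$ and $\alpha(z)=\alpha(\ba)$, and let
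$$\goth c=\spn(\log\Delta)\subset\goth a .$$
For $\ba\in\goth a$, decompose $\goth g=\goth g^-\oplus\goth g^0\oplus\goth g^+$ according to the signs of the eigenvalues of $\operatorname{ad}\ba$, and put $G^\pm_{\ba}=\exp\goth g^\pm$.

\begin{prop}\label{P:key}
Let $\ba\in\goth a$ and $a_s=\exp(s\ba)$. The following are equivalent:
\begin{itemize}
\item[(a)] Every root in $S$ vanishes on $\ba$.
\item[(b)] Some nonempty closed $\{a_s\}$-invariant set $K\subset Y$ satisfies $R(K)\cap G^+_{\ba}=\{e\}$.
\item[(c)] $\ba\in\goth c$.
\end{itemize}
\end{prop}

\begin{proof}
(a) $\Longrightarrow$ (b): Take $K=Y$. The set $R(Y)\cap G_{\ba}^+$ satisfies the hypotheses of (F2). A nontrivial element of it could be conjugated by $a_s$ arbitrarily close to $e$, and would not centralize $A$. So there is no such element.

\medskip

(b) $\Longrightarrow$ (c): We proceed in three steps.

\textbf{Step 1.} We show that if $\bv$ is small and $\exp\bv\in R(K)$, then the $\goth g^+$-component $\bv^+$ vanishes. Otherwise there are $\bv_k\to0$ with $\exp\bv_k\in R(K)$ and $\bv_k^+\ne0$. Choose $s_k\geq0$ with $\|\Ad(a_{s_k})\bv_k^+\|=1$. The other two components of $\Ad(a_{s_k})\bv_k$ tend to $0$. So a subsequence converges to a unit vector $\bv\in\goth g^+$ with $\exp\bv\in R(K)$, contrary to (b).

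\textbf{Step 2.} We show that $K$ is covered by finitely many compact pieces of orbits of the centralizer $Z_G(\ba)$. By Step 1 and compactness, there are compact sets $C^-\subset G^-_{\ba}$, $C^0\subset Z_G(\ba)$ and points $x_1,\dots,x_N\in K$ with $K\subset\bigcup_iC^-C^0x_i$. Hence
$$K=a_sK\subset\bigcup_{i=1}^N\,(a_sC^-a_{-s})\,C^0\,a_sx_i\qquad\text{for all }s.$$
Let $s\to\infty$ along a sequence for which each $a_sx_i$ converges to a point $x_i'$. The sets $a_sC^-a_{-s}$ shrink to $e$, and we obtain $K\subset\bigcup_iC^0x_i'$.

\textbf{Step 3.} Fix $y\in K$ and put $\Lambda=\Gamma_y\cap Z_G(\ba)$. If $C^0x_i'$ meets the orbit $\{a_s\}y$, then $x_i'\in Z_G(\ba)y$. So there is a compact set $C\subset Z_G(\ba)$ with $a_sy\in Cy$, that is, $a_s\in C\Lambda$, for all $s$. The closure $H$ of $\{a_s\}\Lambda$ is therefore a group in which $\Lambda$ is cocompact. The $H^0$-orbits in $H/\Lambda$ are open, hence compact, so $\Lambda\cap H^0$ is cocompact in $H^0$.

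Since $Hy\subset Y$, Lemma \ref{L:oneparam} gives $H^0\subset Z$, and so $\Lambda\cap H^0\subset\Delta$. Applying the homomorphism $\log$, we find that the line $\R\ba$ stays at bounded distance from $\goth c$. Thus $\ba\in\goth c$.

\medskip

(c) $\Longrightarrow$ (a): Let $\alpha\in S$, say $y,uy\in Y$ with $e\ne u\in U_{[\alpha]}$. If $\alpha$ does not vanish on $\goth c$, take $\lambda\in\Delta$ with $\alpha(\lambda)<0$. The elements $u_k=\lambda^ku\lambda^{-k}$ are nontrivial, tend to $e$, and satisfy $u_ky=uy$ for all $k$. This is impossible because $\Gamma_y$ is discrete.
\end{proof}

The pairs recorded by $S$ also restrict the orbits which can cover $Y$.

\begin{lem}\label{L:hull}
Suppose $G$ is $\R$-split and $Y$ is contained in a countable union of orbits $H_kx_k$ of closed subgroups. Then some $H_k$ contains $A$ and all $U_{[\alpha]}$, $\alpha\in S$.
\end{lem}

\begin{proof}
By Baire's theorem, a nonempty relatively open set $O\subset Y$ lies in $Cx$, where $C$ is a compact subset of some $H=H_k$ and $g\mapsto gx$ is injective on a neighborhood of $C$. Consequently, if $g$ is close enough to $e$ and $gO\cap O\neq\emptyset$, then $g\in H$. In particular $A\subset H$.

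Let $\alpha\in S$. There are pairs $y,uy\in Y$ with $u\in U_{[\alpha]}\sm\{e\}$ arbitrarily close to $e$. Finitely many translates $a^{-1}O$, $a\in A$, cover $Y$, and for small $u$ one of them contains both points. Then $aua^{-1}\in H$. As $U_{[\alpha]}$ is one-dimensional and $A\subset H$, we get $U_{[\alpha]}\subset H$.
\end{proof}

\section{Proof of Theorem \ref{T:general}}

The first lemma adapts an argument of \cite[\S4]{AW} to the weaker condition of tameness.

\begin{lem}\label{L:tame}
A tame root does not belong to $S$.
\end{lem}

\begin{proof}
Suppose $Y\subset ZY_\alpha$ and $Y\cap u^{-1}Y\neq\emptyset$, where $e\ne u\in U_{[\alpha]}$. The sets $zY_\alpha$, $z\in Z$, are $A_\alpha$-minimal and cover $Y$, so every $A_\alpha$-minimal subset of $Y$ is one of them. Since $u$ commutes with $A_\alpha$, we may assume $Y_\alpha\subset Y\cap u^{-1}Y$. Then $uY_\alpha=zY_\alpha$ for some $z\in Z$, so $z^{-1}u$ lies in the closed group $P=\Stab_G(Y_\alpha)$.

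By Baire's theorem, there is a compact $C\subset Z$ such that $CY_\alpha\cap Y$ has interior in $Y$. Finitely many $A$-translates of this interior cover $Y$, so after enlarging $C$ we have $Y\subset CY_\alpha$. For each $a\in A$ there is thus $c\in C$ with $aY_\alpha=cY_\alpha$. Taking $\alpha(a)$ very negative gives $b=c^{-1}a\in P\cap Z$ with $\alpha(b)<0$.

Now $b^kub^{-k}\to e$. Since $M$ is compact, $b^kzb^{-k}\to z$ along a subsequence. Conjugating $z^{-1}u$ by $b^k$ shows that $z\in P$, and hence $u\in P$. The closed group $P\cap U_{[\alpha]}$ contains all $b^kub^{-k}$, so it has positive dimension. Its orbits through $Y_\alpha$ lie in $Y$, contradicting Lemma \ref{L:oneparam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
By Proposition \ref{P:key}, $\spn S$ is the annihilator of $\goth c$.

(i) The first inclusion is Lemma \ref{L:tame}. If $\alpha\notin\spn S$, there is $\lambda\in\Delta$ with $\alpha(\lambda)\neq0$. Any $A_\alpha$-minimal set $Y_\alpha\subset Y$ is preserved by $A_\alpha\langle\lambda\rangle$, which is cocompact in $Z$. So $ZY_\alpha$ is compact and $A$-invariant. It meets $Y$, hence contains $Y$, and $\alpha$ is tame.

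(ii) Let $L=Z_G(\Delta)^0\supset A$. By uniqueness of the real Jordan decomposition, the centralizer of $am\in A\times M$ is the common centralizer of $a$ and $m$. Thus $L$ is stable under a Cartan involution which inverts $A$ and fixes $M$ pointwise, and so $L$ is reductive.

Choose a finite set $\Delta_0\subset\Delta$ with the same centralizer as $\Delta$. Suppose that $\Delta$ fixes both $x$ and $gx$. For $\lambda\in\Delta_0$ the commutator $g^{-1}\lambda g\lambda^{-1}$ lies in $\Gamma_x$. If $g$ is close to $e$, this commutator is trivial, and $g\in L$. The closeness required is uniform for $x$ in a compact set. It follows that the $L$-orbits in the closed set of $\Delta$-fixed points are relatively open, and hence closed. So for $y\in Y$ the orbit $Ly$ is closed and contains $Y$. A connected central $\R$-diagonalizable subgroup of $L$ lies in $A$ by maximality, so its orbit through $y$ is bounded. By (F3), $Ly$ has finite volume.

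The eigenvalues of $\Ad(\lambda)$ on $\goth u_\alpha$ have modulus $e^{\alpha(\lambda)}$. Hence the roots of $L$ vanish on $\goth c$. On the other hand, if $\alpha\in S$, then $R(Y)\cap U_{[\alpha]}$ has nontrivial elements arbitrarily close to $e$, and these lie in $L$ by the preceding paragraph. Writing $\Phi(L)$ for the roots of $L$, we have shown:
\begin{equation}\label{eq:rootsL}
\Phi(L)\subset\spn S,\quad\text{and each $\alpha\in S$ has a positive multiple in }\Phi(L).
\end{equation}
Together with (i), this proves (ii).

(iii) If $Y$ is an $AT$-orbit, it lies in one $Z$-orbit and all roots are tame. Conversely, if $\Sigma=\emptyset$, then $L\subset Z$. The group $\Lambda=L\cap\Gamma_y$ is then contained in $\Delta$, hence central in $L$, and so $H=\overline{A\Lambda}$ is abelian. Since $Ly$ is closed and $Y=\overline{Ay}$ is connected, $Y=Hy=H^0y$. Finally $H^0=A\times T$, where $T=H^0\cap M$ is a compact torus.
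\end{proof}

\section{Proofs of Theorems \ref{T:typeA} and \ref{T:SLn}}

\begin{proof}[Proof of Theorem \ref{T:typeA}]
It suffices to show that every root in $\spn S$ belongs to $S$. The equalities then follow from Theorem \ref{T:general}(i) and \eqref{eq:rootsL}. The last assertion follows from Lemma \ref{L:hull}, since in the split case $L$ is generated by $A$ and the groups $U_{[\alpha]}$, $\alpha\in\Phi(L)$.

Write an irreducible component of $\Phi$ as $\{\alpha_{ij}:1\le i\ne j\le r\}$, with root spaces $\goth u_{ij}$. The labelling is arbitrary, so it is enough to treat the roots $\alpha_{1j}$. For $I\subset\{1,\dots,r\}$ choose $\ba_I\in\goth a$ on which the other components of $\Phi$ vanish and such that
$$\alpha_{ij}(\ba_I)=\mathbf 1_I(i)-\mathbf 1_I(j).$$
Let $G_I$ be the group generated by the $\exp\goth u_{ij}$ with $i,j\in I$. It centralizes $\ba_{I'}$ whenever $I'\supset I$. For $k\notin I$ put $\goth u_{Ik}=\bigoplus_{i\in I}\goth u_{ik}$. The group $\Ad(G_I)$ preserves $\goth u_{Ik}$, and acts trivially on $\goth u_{jk}$ for $j,k\notin I$.

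Call a set $I\ni1$ \emph{admissible} if $\alpha_{1j}\in S$ for all $j\in I\sm\{1\}$, and there is a finite set $F\subset G_I$ containing $e$ such that:
\begin{itemize}
\item[(1)] the compact set $Y_F=\{y:Fy\subset Y\}$ is nonempty;
\item[(2)] for every $k\notin I$ and every nonzero $\bw\in\goth u_{Ik}$, there is $f\in F$ such that $\Ad(f)\bw$ has a nonzero component in $\goth u_{1k}$.
\end{itemize}
The set $\{1\}$ is admissible, with $F=\{e\}$.

\medskip

\textbf{Claim.} If $I$ is admissible and some root in $S$ does not vanish on $\ba_I$, then $I\cup\{j\}$ is admissible for some $j\notin I$.

\medskip

The set $Y_F\subset Y$ is invariant under $\exp(\R\ba_{I'})$ for all $I'\supset I$. By Proposition \ref{P:key}, $R(Y_F)$ contains the exponential of a nonzero element of $\bigoplus_{k\notin I}\goth u_{Ik}$. Choose $j$ for which the component $\bv\in\goth u_{Ij}$ of this element is nonzero, and put $I'=I\cup\{j\}$. Conjugation by $\exp(-s\ba_{I'})$ fixes $\bv$ and contracts the other components as $s\to\infty$. Therefore $g=\exp\bv\in R(Y_F)$. In other words, $F'=F\cup Fg\subset G_{I'}$ satisfies (1).

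Take $y\in Y_{F'}$. By (2), choose $f\in F$ such that $\Ad(f)\bv\in\goth u_{Ij}$ has a nonzero component in $\goth u_{1j}$. Both $fy$ and $fgy$ lie in $Y$, so $\exp(\Ad(f)\bv)\in R(Y)$. Conjugation by $\exp(s\ba_{\{1,j\}})$ fixes $\goth u_{1j}$ and contracts $\goth u_{ij}$ for $i\in I\sm\{1\}$. Letting $s\to\infty$ gives $\alpha_{1j}\in S$.

It remains to check (2) for $I'$ and $F'$. Let $k\notin I'$, and let $\bw=\bw'+\bw''\neq0$ with $\bw'\in\goth u_{Ik}$ and $\bw''\in\goth u_{jk}$. If $\bw'\ne0$, an element of $F$ will do. If $\bw'=0$, then
$$\Ad(g)\bw=[\bv,\bw'']+\bw'',\qquad[\bv,\bw'']\in\goth u_{Ik}.$$
This bracket is nonzero. Indeed, a nonzero component $\bv_{ij}\in\goth u_{ij}$ of $\bv$ is the raising element of an $\goth{sl}_2$-triple whose neutral element is the coroot of $\alpha_{ij}$. For this triple $\bw''$ has weight $-1$, so $0\neq[\bv_{ij},\bw'']\in\goth u_{ik}$. Hence an element of $Fg$ will do. This proves the claim.

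\medskip

Let $I$ be a maximal admissible set. By the claim, $\spn S$ vanishes on $\ba_I$. If $\alpha_{1j}\in\spn S$, then $\alpha_{1j}(\ba_I)=0$. This means that $j\in I$, and so $\alpha_{1j}\in S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:SLn}]
By Theorem \ref{T:typeA}, ``$i=j$ or $\alpha_{ij}\in\Sigma$'' is an equivalence relation, and (a), (b), (c) are equivalent for the partition into its classes.

Here $\Delta\subset A$, and the roots vanishing on $\Delta$ are exactly those in $\Sigma$. Choose $\lambda\in\Delta$ on which no other root vanishes. The eigenspaces of $\lambda$ are the coordinate subspaces given by the blocks. Since $\lambda$ preserves a lattice $y\in Y$, its characteristic polynomial has rational coefficients. If $f$ is an irreducible factor over $\Q$, then $\ker f(\lambda)$ is a coordinate subspace containing a nonzero vector of $y$. A vector with a zero coordinate can be contracted to $0$ by $A$, so Mahler's criterion forces $\ker f(\lambda)=\R^n$. Thus the characteristic polynomial is a power of $f$, and the blocks have equal size.

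If $n-p+1$ of the roots $\alpha_{1j}$ are tame, then this size is a divisor of $n$ smaller than $p$, so it is $1$. Then $\Sigma=\emptyset$, and $Y$ is an $A$-orbit by Theorem \ref{T:general}(iii).
\end{proof}

\section{Proof of Theorem \ref{T:example}}\label{S:example}

Let $n,\OO,J,\Gamma$ and $G=\SL_n(\R)$ be as in the theorem. The skew-symmetric matrix $J$ is invertible: if $Jv=0$, subtracting consecutive rows gives $v_{i+1}=-v_i$, and the first row then gives $v_2=0$ because $n$ is even. So $\Gamma$ is the group of integral points of a special unitary group over $\Q$. The real points of that group are the pairs $(g,g')\in G\times G$ with $g^{\mathsf T}Jg'=J$, and they are identified with $G$ by the first projection. By the theorem of Borel and Harish-Chandra \cite{BHC}, $\Gamma$ is a lattice in $G$.

The construction is suggested by a double cover of a torus with $n$ branch points, which slide independently along parallel lines of irrational slope. This motion is a real Rel flow, and the sign cocycle below is of the kind studied by Veech \cite{Ve}. The monodromy on twisted homology is analogous to the Burau representation, and Step 2 below to its unitarity \cite{Sq}. The proof does not use these interpretations.

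Fix an irrational number $\theta$, and let $\sigma(s)=(-1)^{\lfloor s\rfloor}$. Call $x\in\R^n$ \emph{generic} if $x_i-x_j\notin\Z+\Z\theta$ for $i\neq j$. To such $x$ attach the array of signs $\xi=\xi(x)$ given by
$$\xi_{ij}(m)=\sigma(x_i-x_j+m\theta),\qquad 1\le i,j\le n,\quad m\in\Z .$$
Let $X_\theta$ be the closure of the set of these arrays in the product topology. The group $Q=\{\bk\in\Z^n:\sum k_i=0\}$ acts on the compact space $X_\theta$ by $(\bk\xi)_{ij}(m)=\xi_{ij}(m+k_i-k_j)$, and $\bk\xi(x)=\xi(x+\theta\bk)$.

\begin{lem}\label{L:minimal}
The action of $Q$ on $X_\theta$ is minimal.
\end{lem}

\begin{proof}
The array $\xi(x)$ depends only on the image of $x$ in the torus $\R^n/(2\Z^n+\R(1,\dots,1))$. The characters of this torus are $e^{\pi i\langle\bk,x\rangle}$, $\bk\in Q$, and no nontrivial one is trivial on $\theta Q$. So $\theta Q$ is dense.

Let $W\subset X_\theta$ be a nonempty cylinder set. There is a nonempty open subset of the torus whose generic points $x$ satisfy $\xi(x)\in W$. Finitely many $\theta Q$-translates of it cover the torus. The corresponding translates of the closed set $W$ contain every $\xi(x)$, and so they cover $X_\theta$.
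\end{proof}

For $\xi\in X_\theta$ define a matrix of power series in a variable $\tau$ by
\begin{equation}\label{eq:g}
g(\xi,\tau)_{ij}=\delta_{ij}+\sum_{m\ge1}\tau^m\,\xi_{ij}(m)\prod_{p=0}^{m-1}\prod_{l=1}^n\xi_{il}(p).
\end{equation}
Choose $t\in\OO$ with $t\bar t=1$ and $0<t<1/(n+1)$, and put $g(\xi)=g(\xi,t)$. Since $nt/(1-t)<1$, this defines a continuous map $g:X_\theta\to\GL_n(\R)$.

Let $B(\xi)$ be the matrix with zero diagonal and off-diagonal entries $\xi_{ij}(0)$. For generic $x$ and $i\neq j$ we have $\sigma(x_i-x_j)=\sigma(x_i)\sigma(x_j)\sgn(\{x_i\}-\{x_j\})$, where braces denote fractional parts. So there is a signed permutation matrix $P(\xi)$, which we choose to depend only on $B(\xi)$, with
$$P(\xi)^{\mathsf T}B(\xi)P(\xi)=J.$$

\begin{prop}\label{P:cocycle}
For all $\xi\in X_\theta$ and $\bk\in Q$ there are signs $\varepsilon_i$ such that
$$g(\bk\xi)P(\bk\xi)\in\diag(\varepsilon_1t^{-k_1},\dots,\varepsilon_nt^{-k_n})\,g(\xi)P(\xi)\,\Gamma .$$
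\end{prop}

\begin{proof}
For fixed $\bk$ this is a closed condition on $\xi$, so we may take $\xi=\xi(x)$ with $x$ generic. The points $x_j+m\theta$ are distinct modulo $1$. Let $\mathcal C$ be the set of these points, and say that $x_j+m\theta$ has \emph{level} $m$.

\textbf{Step 1.} We construct a free module of rank $n$. Let $\FF$ be the group of step functions $f$ on $\R$ with $f(s+1)=-f(s)$, whose jumps lie in $\mathcal C+\Z$ and whose values are integers, all of the same parity. Step functions have finitely many jumps in each bounded interval, and their values at jumps are ignored. Put
$$\partial f(c)=\tfrac12\big(f(c+)-f(c-)\big),\qquad \mu f(c)=\tfrac12\big(f(c+)+f(c-)\big),$$
and $\sigma_c(s)=\sigma(s-c)$. Every $f\in\FF$ equals $\sum_{c\in\mathcal C}\partial f(c)\sigma_c$, because the difference is constant and antiperiodic. So the $\sigma_c$, $c\in\mathcal C$, form a $\Z$-basis of $\FF$. Multiplication by a product of an even number of the $\sigma_c$ is an automorphism of $\FF$.

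As $n$ is even, we can define an automorphism $D$ of $\FF$ by
$$Df(s)=\rho(s)f(s+\theta),\qquad\rho=\sigma_{x_1}\cdots\sigma_{x_n}.$$
We have $D^mf(s)=\rho_m(s)f(s+m\theta)$, where $\rho_m(s)$ is the product of the $\rho(s+p\theta)$ over $0\le p<m$ if $m\geq0$, and over $m\le p<0$ if $m<0$. The function $\rho_m$ changes sign exactly at the points of levels $1-m,\dots,0$ if $m>0$, and of levels $1,\dots,|m|$ if $m<0$.

Let $V$ be the span of $\sigma_{x_1},\dots,\sigma_{x_n}$, which consists of the functions jumping only at level $0$. Note that $\rho V=V$. Let $f\in V$. For $m>0$, the jumps of $D^mf$ have levels in $[-m,0]$, and those of level $-m$ are, up to signs, the jumps of $f$. For $m<0$ we have $D^mf(s)=\rho_{m+1}(s)(\rho f)(s+m\theta)$. The jumps now have levels in $[1,|m|]$, and those of level $|m|$ are, up to signs, the jumps of $\rho f$. By this triangularity,
$$\FF=\bigoplus_{m\in\Z}D^mV.$$
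Letting $\tau$ act as $D^{-1}$ therefore makes $\FF$ a free $\Z[\tau,\tau^{-1}]$-module with basis $\sigma_{x_1},\dots,\sigma_{x_n}$.

Define
$$\ell_i(f)=\sum_{m\in\Z}\partial(D^mf)(x_i)\,\tau^m.$$
Then $\ell_i(D^{-1}f)=\tau\ell_i(f)$. For $f=\sigma_{x_j}$, the terms with $m<0$ vanish and the term $m=0$ is $\delta_{ij}$. For $m>0$ the function $D^m\sigma_{x_j}$ changes sign at $x_i$, so the coefficient of $\tau^m$ is its right-hand limit there. Comparing with \eqref{eq:g}, we see that $\ell_i$ is a $\Z[\tau,\tau^{-1}]$-linear map $\FF\to\Z((\tau))$ with
\begin{equation}\label{eq:ell}
\ell_i(\sigma_{x_j})=g(\xi,\tau)_{ij}.
\end{equation}

\textbf{Step 2.} We construct an invariant form. For $f_1,f_2\in\FF$ and $c\in\mathcal C$ put
$$w_c(f_1,f_2)=\tfrac14\big(f_1(c-)f_2(c+)-f_1(c+)f_2(c-)\big),$$
which vanishes for all but finitely many $c$, and let
$$\omega=\sum_{\operatorname{level}(c)>0}w_c-\sum_{\operatorname{level}(c)\le0}w_c .$$
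If both arguments are multiplied by the same $\pm1$-valued step function, then $w_c$ changes sign when that function jumps at $c$, and is unchanged otherwise. Thus $w_c(Df_1,Df_2)=\pm w_{c+\theta}(f_1,f_2)$, with the minus sign exactly when $c$ has level $0$. It follows that $\omega$ is $D$-invariant.

We have
$$2w_c=(\mu f_1\,\partial f_2-\partial f_1\,\mu f_2)(c),\qquad \partial(f_1f_2)=\mu f_1\,\partial f_2+\partial f_1\,\mu f_2.$$
The jumps of the periodic function $f_1f_2$ sum to zero over a period, so $\sum_cw_c=\sum_c\mu f_1(c)\,\partial f_2(c)$. Hence $\omega(f,\sigma_{x_j})=-\mu f(x_j)$ whenever $f$ has no jumps of positive level. For $f=\sigma_{x_i}$ this equals $B(\xi)_{ij}$. For $f\in D^mV$ with $m>0$ it vanishes, because $f(x_j+)=-f(x_j-)$. By invariance and skew-symmetry, the groups $D^mV$ are pairwise orthogonal. So if $f_1,f_2$ have coordinate vectors $v_1(\tau),v_2(\tau)$, then
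\begin{equation}\label{eq:form}
\sum_{m\in\Z}\omega(D^mf_1,f_2)\,\tau^m=v_1(\tau)^{\mathsf T}B(\xi)\,v_2(\tau^{-1}).
\end{equation}

\textbf{Step 3.} We compare $x$ with $x'=x+\theta\bk$. They give the same $\mathcal C$ and $\FF$; the other objects attached to $x'$ are marked with a prime. Let $h=h_1\cdots h_n$, where $h_j$ is the product of the $\sigma_{x_j+m\theta}$ over $0<m\le k_j$ if $k_j\geq0$, and over $k_j<m\le0$ if $k_j<0$. The number of factors is $\sum|k_j|$, which is even, so multiplication by $h$ is an automorphism of $\FF$.

By telescoping, $h_j(s)h_j(s+\theta)=\sigma_{x_j}(s)\sigma_{x_j'}(s)$. Moreover, $h$ jumps exactly at the points whose level is positive for one of $x,x'$ and not for the other. These two facts give, respectively,
\begin{equation}\label{eq:intertwine}
D'(hf)=h\,Df,\qquad\omega'(hf_1,hf_2)=\omega(f_1,f_2).
\end{equation}
Next,
$$(hf)(s+k_i\theta)=h(s+k_i\theta)\,\rho_{k_i}(s)\cdot D^{k_i}f(s).$$
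Each of $h(s+k_i\theta)$ and $\rho_{k_i}(s)$ changes sign at $s=x_i$ if and only if $k_i>0$. So their product equals a constant $\varepsilon_i=\pm1$ near $x_i$, and $\partial(hf)(x_i')=\varepsilon_i\,\partial(D^{k_i}f)(x_i)$ for all $f\in\FF$. Applying this to each $D^mf$ and using \eqref{eq:intertwine}, we get
\begin{equation}\label{eq:scale}
\ell_i'(hf)=\varepsilon_i\tau^{-k_i}\ell_i(f).
\end{equation}

\textbf{Step 4.} By \eqref{eq:intertwine}, multiplication by $h$ is an isomorphism between the two module structures on $\FF$. Let $N(\tau)\in\GL_n(\Z[\tau,\tau^{-1}])$ be its matrix in the bases $(\sigma_{x_j})$ and $(\sigma_{x_j'})$. Equations \eqref{eq:ell}--\eqref{eq:scale} say that
\begin{gather*}
g(\xi',\tau)N(\tau)=\diag(\varepsilon_i\tau^{-k_i})\,g(\xi,\tau),\\
N(\tau)^{\mathsf T}B(\xi')N(\tau^{-1})=B(\xi).
\end{gather*}
Put $\gamma(\tau)=P(\xi')^{-1}N(\tau)P(\xi)$, so that $\gamma(\tau)^{\mathsf T}J\gamma(\tau^{-1})=J$. Its determinant is a unit $\pm\tau^m$. The first equation shows that $m=0$, since both matrices $g$ reduce to the identity modulo $\tau$ and $\sum k_i=0$. The sign is $+$ because $\gamma(1)$ is symplectic. As $\bar t=t^{-1}$, we conclude that $\gamma(t)\in\Gamma$. Setting $\tau=t$ in the first equation proves the proposition.
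\end{proof}

\begin{lem}\label{L:pairs}
For any $i\neq j$ there are $\xi^+,\xi^-\in X_\theta$ and $\kappa=\pm1$ such that $P(\xi^+)=P(\xi^-)$ and $g(\xi^+)=\exp(2\kappa tE_{ij})\,g(\xi^-)$.
\end{lem}

\begin{proof}
Choose $x$ with $x_j=x_i+\theta$ and $x_l-x_r\notin\Z+\Z\theta$ for all other pairs $\{l,r\}$ of distinct indices. Let $\xi^\pm$ be the limit of $\xi(x+\eta e_i)$ as $\eta\to0^\pm$ through generic points. Then $\xi^\pm_{ij}(1)=\pm1$, and the two arrays agree in all other entries with $m\ge0$. So $P(\xi^+)=P(\xi^-)$, and the matrices $g(\xi^\pm)$ differ only in row $i$.

For $p\geq0$ we have $\xi^\pm_{il}(p+1)=\xi^\pm_{jl}(p)$, except when $(l,p)=(j,0)$; there the left side is $\pm1$ and the right side is $1$. Put $\kappa=\prod_l\xi^\pm_{il}(0)$. In the series \eqref{eq:g} for the entry $(i,r)$, the terms $m=1$ for $\xi^+$ and $\xi^-$ differ by $2\kappa t\delta_{jr}$. For $m\ge2$, the term for $\xi^\pm$ is $\pm\kappa t$ times the term $m-1$ of the entry $(j,r)$. So the difference of the $i$-th rows is $2\kappa t$ times the common $j$-th row.
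\end{proof}

\begin{proof}[Proof of Theorem \ref{T:example}]
Let $\widetilde Y_\theta\subset G/\Gamma$ be the set of points $d\,g(\xi)P(\xi)\Gamma$, where $\xi\in X_\theta$ and $d$ is a real diagonal matrix with $\det(d\,g(\xi)P(\xi))=1$. The determinant of $d$ is bounded away from $0$ and $\infty$. By Proposition \ref{P:cocycle}, every point of $\widetilde Y_\theta$ therefore has such a representation with $d$ in a fixed compact subset of $\GL_n(\R)$. So $\widetilde Y_\theta$ is compact.

Let $\widetilde A$ be the group of all diagonal matrices in $G$. The $\widetilde A$-orbit of a point with parameter $\xi$ contains all points with parameter in $Q\xi$. By Lemma \ref{L:minimal}, $\widetilde Y_\theta$ is $\widetilde A$-minimal. Hence, if $Y\subset\widetilde Y_\theta$ is an $A$-minimal set, $\widetilde Y_\theta$ is a disjoint union of finitely many translates of $Y$ by diagonal sign matrices.

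Lemma \ref{L:pairs} gives, for each $i\ne j$, points $y$ and $\exp(sE_{ij})y$ in $\widetilde Y_\theta$ with $s\neq0$. Elements of $A$ bring them arbitrarily close together, so they lie in the same translate of $Y$. Translating back shows that $\alpha_{ij}\in S(Y)$. Thus $S(Y)=\Phi$, and the theorem follows from Lemmas \ref{L:tame} and \ref{L:hull}.
\end{proof}

\section{Proof of Theorem \ref{T:sharp}}

We use the case $n=2$ of \S\ref{S:example}, with $t$ fixed and $\theta$ varying. Every $\gamma\in\SL_2(\R)$ satisfies $\gamma^{\mathsf T}J\gamma=J$, so the lattice is $\SL_2(\Z)$, and $Y_\theta=\widetilde Y_\theta$ is minimal for the positive diagonal group. Identify $Q$ with $\Z$ and put
$$\psi(\xi)=|\det g(\xi)|^{-1/2}\diag(\pm1,1)\,g(\xi)P(\xi)\SL_2(\Z),$$
with the sign chosen to make the determinant $1$. The map $\psi:X_\theta\to Y_\theta$ is continuous, its image meets every diagonal orbit in $Y_\theta$, and by Proposition \ref{P:cocycle},
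\begin{equation}\label{eq:psi}
\psi(k\xi)=\diag(t^{-k},t^k)\,\psi(\xi),\qquad k\in\Z .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:sharp}]
The longest element $w_0$ of the Weyl group is the product of the reflections in pairwise strongly orthogonal roots $\beta_1,\dots,\beta_r$ (see \cite{Ko}). Their span is the fixed space of $-w_0$. The roots in this span are all of $\Phi$ if $w_0=-1$. In the remaining cases $\mathrm D_{2m+1}$ $(m\geq2)$ and $\mathrm E_6$, they form systems of types $\mathrm D_{2m}$ and $\mathrm D_4$. So there is always a root $\alpha=\sum c_i\beta_i$, with $c_i\in\Q$, for which at least two $c_i$ are nonzero.

Give $G$ the quasi-split $\Q$-structure in which the Galois group of $\Q(\sqrt2)/\Q$ acts on the characters of the maximal torus containing $A$ through $-w_0$. Each $\beta_i$ is Galois invariant. So there is a $\Q$-morphism $\iota:\SL_2^r\to G$ with finite kernel, which takes the diagonal and upper unipotent subgroups of the $i$-th factor to the coroot and root subgroups of $\beta_i$. Let $\Gamma\subset G$ be an arithmetic lattice containing $\iota(\SL_2(\Z)^r)$; for instance, take the stabilizer of an $\SL_2(\Z)^r$-invariant lattice in a faithful rational representation. The Galois group acts by $-1$ on the characters of the torus $(\bigcap_i\ker\beta_i)^0$, so this torus is $\Q$-anisotropic. By \cite{BHC}, the group $C=\bigcap_iA_{\beta_i}$ meets $\Gamma$ in a cocompact subgroup.

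Choose $\theta_1,\dots,\theta_r$ such that $1,\theta_1,\dots,\theta_r$ are linearly independent over $\Q$. Writing $\iota$ also for the induced map of quotients, put
$$Y=C\cdot\iota(Y_{\theta_1}\times\dots\times Y_{\theta_r}).$$
This is an equivariant image of the product $C/(C\cap\Gamma)\times\prod_iY_{\theta_i}$, on which $A\cong C\times\R^r$ acts factor by factor. So $Y$ is a compact $A$-minimal set. By Lemmas \ref{L:pairs} and \ref{L:tame}, each $\beta_i$ is wild.

We show that $\alpha$ is tame. The group $Q_\alpha=\{\bk\in\Z^r:\sum c_ik_i=0\}$ contains a vector with no zero coordinate. For such a vector, translation by $(2k_i\theta_i)_i$ is minimal on $(\R/2\Z)^r$. The proof of Lemma \ref{L:minimal} then shows that $Q_\alpha$ acts minimally on $\prod_iX_{\theta_i}$. By \eqref{eq:psi}, the compact set $K=\iota(\prod_i\psi(X_{\theta_i}))$ is minimal for the corresponding subgroup of $A_\alpha$, and it is fixed pointwise by $C\cap\Gamma$. These two groups generate a cocompact subgroup of $A_\alpha$. Hence $Y_\alpha=A_\alpha K$ is a compact $A_\alpha$-minimal set, and $AY_\alpha=AK=Y$. So $\alpha$ is a tame root in the span of the wild roots.
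\end{proof}

\end{document}
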